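\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ms}{\operatorname{SS}}

\title[Semialgebraic coverings of K\"ahler manifolds]{Semialgebraic coverings of compact K\"ahler manifolds via Siegel domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Koll\'ar--Pardon classification for compact K\"ahler manifolds: a semialgebraic universal covering is the product of a bounded symmetric domain, an affine space and a projective manifold. We also show that the group of any semialgebraic Galois covering of such a manifold is an extension of a cocompact Hermitian lattice by a virtually abelian group.
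\end{abstract}

\maketitle

\section{Introduction}

Few infinite coverings of compact complex manifolds can be described by finitely many polynomial inequalities. Call a complex manifold \emph{semialgebraic} if it is biholomorphic to an open semialgebraic subset of a projective variety. No condition is put on the deck transformations. The classical examples are $\C^m$ and the bounded symmetric domains. Starting from Iitaka's problem on manifolds covered by $\C^m$, Claudon, H\"oring and Koll\'ar \cite{chk} classified, assuming abundance, the projective varieties with quasi-projective universal covering. Claudon and H\"oring \cite{ch} took up the corresponding problem for K\"ahler manifolds. Koll\'ar and Pardon \cite{kp} conjectured that a semialgebraic universal covering of a normal projective variety has the form
\begin{equation}\label{product}
D\times\C^m\times F,
\end{equation}
where $D$ is a bounded symmetric domain and $F$ is projective and simply connected. They also described the semialgebraic Galois coverings of a projective manifold whose group is known beforehand to be a torsion free cocompact lattice of an irreducible $D$. Rogov \cite{ro} treated a metric variant. The conjecture was recently proved by OpenAI \cite{o2}, along with the case of bounded domains \cite{o3}.

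The theorem of \cite{o2} leaves two cases open: K\"ahler manifolds which are not projective, and Galois coverings which are not universal. We settle both. Let $U\to X$ be a semialgebraic Galois covering of a compact K\"ahler manifold. We show that $U$ fibres equivariantly over a bounded symmetric domain $D$, with quasi-projective fibres, and that the deck group acts on $D$ through a cocompact lattice, with virtually abelian kernel (Theorem \ref{galois}). When $U$ is simply connected, it has the form (\ref{product}) (Theorem \ref{universal}). Unlike \cite{o2}, we do not consider singular $X$.

Most of the work concerns arbitrary pseudoconvex semialgebraic domains and involves no group. We first prove that, away from a complex hypersurface, their tangent cones are convex. A concave corner would give a cycle which is nonzero in a Runge open subset but bounds in the ambient Stein manifold. The supporting covectors therefore form a microsupport, and the involutivity theorem propagates them along complete algebraic curves. It follows that the domain has an algebraic fibration whose base, at some boundary point, is asymptotic to a Siegel domain (Theorem \ref{structure}). If the automorphism group is cocompact, one rescaling at that point gives a submersion onto the Siegel domain (Theorem \ref{siegel}).

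The general plan is that of \cite{o2}. We take from there the ideas of obtaining algebraic fibres from Levi leaves, of using Campana's core to control the deck group (see also \cite{ch}), and of comparing the compact fibres by a density argument which goes back to \cite{kp}. The convexity theorem and the microlocal argument replace the iterated rescalings of \cite{o2}, whose main theorem we do not use. The last two theorems do use the solution of Campana's abelianity conjecture in the preprint \cite{o1}. Everything up to and including Theorem \ref{siegel} is independent of it.

\section{Preliminaries and notation}

We collect here what we need from semialgebraic geometry and complex analysis, and then state the results on K\"ahler manifolds which enter the last section.

\subsection{Conventions.}
Varieties are complex, irreducible and quasi-projective. To \emph{shrink} a variety is to replace it by a nonempty Zariski open subset. A \emph{domain} is a nonempty connected open set; it remains one when the ambient smooth variety is shrunk. Coverings are connected. We write psh for plurisubharmonic, allowing the constant $-\infty$.

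The tangent cone of a set $A$ at $q$ is denoted by $C_q(A)$. We identify a complex covector with its real part, and write $C_q^\vee(A)$ for the cone of covectors which are nonnegative on $C_q(A)$.

\subsection{Generic points.}
Fix a countable real closed field $\kk\subset\R$ over which the given data are defined, complex varieties being defined over $\kk(i)$. \emph{Definable} means semialgebraic over $\kk$. Any point $q$ lies on a connected definable Nash manifold $N$ whose dimension is the transcendence degree over $\kk$ of the real coordinates of $q$. We call the germ of $N$ the \emph{locus} of $q$, and say that $q$ is \emph{generic} in $N$. A point of a variety is \emph{Zariski generic} if it lies in no proper closed subvariety defined over $\kk(i)$. Besides definable choice, we use the following standard facts \cite{bcr,co}.

\begin{enumerate}
\item[(G1)] A definable set containing $q$ contains a neighborhood of $q$ in $N$. After restricting $N$ to such a neighborhood, a definable map on $N$ is Nash, and a definable family over $N$, or over $N\times(0,\delta_0)$ with $\delta_0$ small, is topologically trivial.
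\item[(G2)] If $E\subset N\times\R^l$ is definable, then $(\overline E)_q=\overline{E_q}$.
\item[(G3)] If $h$ is bounded and definable on $N\times(0,\delta_0)$, then for some $m$ the function $h(x,\delta^m)$ extends analytically near $(q,0)$. This is Puiseux's theorem with parameters.
\item[(G4)] The complex Zariski closure $W$ of $N$ is smooth at $q$, and $TW=TN+iTN$ along $N$ near $q$. A Zariski dense definable subset of a variety contains a Zariski generic point.
\end{enumerate}

A \emph{branch} of a definable open set $\Omega$ at $q\in\partial\Omega$ is a connected component of the germ of $\Omega$ at $q$. Using the open stars of a definable triangulation, we represent every branch by a definable open set.

\subsection{Pseudoconvexity.}
An open subset of a complex manifold is \emph{pseudoconvex} if it is locally Stein at its boundary points. This can be tested with Hartogs figures. It is preserved by holomorphic preimages, increasing unions and interiors of intersections. A pseudoconvex open subset of a Stein manifold is Stein. We use the continuity principle and the following classical facts (see \cite{fg}).

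\begin{enumerate}
\item[(P1)] A real submanifold of codimension at least $2$ with pseudoconvex complement is a complex hypersurface. A pseudoconvex open subset of a projective manifold which contains a nonempty Zariski open set is Zariski open.
\item[(P2)] If $\mathcal V\subset O\times\C^d$ is pseudoconvex, then $-\log\operatorname{dist}(\sigma,\partial\mathcal V_b)$ is psh in $(b,\sigma)\in\mathcal V$. If $K\subset O\times\C$ is closed, with pseudoconvex complement and locally uniformly bounded fibres, then $\log\max_{t\in K_b}|t|$ is psh in $b$.
\end{enumerate}

A psh function which is bounded above extends across proper analytic subsets. On a smooth variety such a function is therefore constant.

\begin{thm}[Andreotti, Narasimhan \cite{an}]\label{runge}
Let $A$ be a Stein manifold of dimension $n$ and $A'$ a Stein open subset which is Runge in $A$. Then $H_n(A',\Z)\to H_n(A,\Z)$ is injective.
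\end{thm}

\subsection{Microsupports.}
Let $B$ be a smooth variety of dimension $n$ and $\omega$ the holomorphic symplectic form of $T^*B$. For a closed semialgebraic set $A\subset B$, let $\ms(A)\subset T^*B$ be the microsupport of the constant sheaf on $A$. We need only the following properties.

\begin{thm}[Kashiwara, Schapira {\cite[5.1.1, 5.3.8, 6.5.2, 6.5.4, 8.4.2]{ks}}]\label{micro}\
\begin{enumerate}
\item $\ms(A)_q$ contains $C_q^\vee(A)$. If $x+tv'\in A$ for all $x\in A$ near $q$, all $v'$ near $v$ and all small $t>0$, then every element of $\ms(A)_q$ is nonnegative on $v$.
\item $\ms(A)$ is closed and of pure real dimension $2n$. If, in some open set, it lies in the zero set of a smooth real function, then it is invariant there under the Hamiltonian flow of this function for $\re\omega$.
\end{enumerate}
\end{thm}

The inclusion in (1) holds because an element of $C_q^\vee(A)$ is the differential of a $C^1$ function whose restriction to $A$ has a minimum at $q$.

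\subsection{Siegel domains.}
Let $V\subset\R^k$ be a nonempty open convex cone whose closure contains no line. Let $H$ be a vector valued Hermitian form on $\C^l$ with $H(w,w)\in\overline V\setminus\{0\}$ for $w\ne0$. The set
\begin{equation}\label{S}
S=\{(z,w)\in\C^k\times\C^l:\ \im z-H(w,w)\in V\}
\end{equation}
is a \emph{Siegel domain}. We also count a point as one. A Siegel domain is convex, taut, and biholomorphic to a bounded domain. Put $A_t(z,w)=(tz,\sqrt t\,w)$.

\begin{thm}[Vey \cite{ve}]\label{vey}
A Siegel domain having a discrete cocompact group of automorphisms is biholomorphic to a bounded symmetric domain.
\end{thm}

\begin{dfn}\label{point}
A point $q\in\partial\Omega$ is a \textbf{Siegel point} of $\Omega$ if there are a branch $\Theta$ at $q$, holomorphic coordinates $(z,w)$ centered at $q$, a constant $c>0$ and a Siegel domain $S$ such that, on a small coordinate ball:
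\begin{enumerate}
\item[(a)] $\im z_j\ge c(|z|^2+|w|^2)$ on $\Theta$, for every $j$;
\item[(b)] every compact subset of $S$ lies in $A_t\Theta$ for large $t$, and every limit of points of $A_t\Theta$ as $t\to\infty$ lies in $\overline S$.
\end{enumerate}
\end{dfn}

\subsection{K\"ahler manifolds and coverings.}
Here $X$ is a connected compact K\"ahler manifold.

\begin{thm}[Ivashkovich \cite{iv}]\label{iva}
A meromorphic map from a Hartogs figure to $X$ extends meromorphically to the associated polydisc.
\end{thm}

\begin{thm}[Campana {\cite[3.3, 5.8, 8.2]{ca}}, OpenAI {\cite[Theorem 1.1]{o1}}]\label{core}
There is a meromorphic map $\kappa:X\dashrightarrow\mathcal C$ onto a projective variety, the core of $X$, with the following properties.
\begin{enumerate}
\item It restricts to a proper submersion $X^\circ\to\mathcal C^\circ$ with connected fibres between dense Zariski open sets.
\item The fundamental groups of these fibres are virtually abelian.
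\item Let $\varphi$ be a holomorphic map to $X$ from the complement of a divisor in a connected complex manifold. If $\kappa\circ\varphi$ is a submersion at some point, then it extends meromorphically across the divisor.
\end{enumerate}
\end{thm}

For (2), Campana proves that the very general fibre is special, and \cite{o1} proves that special compact K\"ahler manifolds have virtually abelian fundamental group.

\begin{thm}[Claudon, H\"oring {\cite[Theorem 1.5]{ch}}]\label{alb}
Suppose that $\pi_1(X)$ is virtually abelian and that the universal covering of $X$ is Zariski open in a compact K\"ahler manifold. Then the Albanese map of some finite \'etale covering of $X$ is a holomorphic fibre bundle with simply connected fibre.
\end{thm}

\begin{thm}[Koll\'ar, Pardon {\cite[Theorem 14]{kp}}]\label{onto}
Let $A\to Q$ be a continuous map from a nonempty compact metric space to a closed aspherical smooth manifold. If the pullback of $A$ to the universal covering of $Q$ has the homotopy type of a finite complex, then $A\to Q$ is onto.
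\end{thm}

\section{Pseudoconvexity and tangent cones}

In this section $\Omega$ is a pseudoconvex semialgebraic domain in a smooth variety $B$ of dimension $n$.

For the first two lemmas, fix a Zariski generic point $q\in\partial\Omega$ and a branch $\Theta$ at $q$. By (G4) the locus $N$ of $q$ satisfies $T_qN+iT_qN=T_qB$. We can thus cut $N$ down to a totally real $n$-manifold by fixing the values of some definable Nash functions. Adjoin these values to $\kk$, take the real closure, and complexify a Nash parametrization of this manifold. We obtain definable holomorphic coordinates $z=x+iy$ in which $q=x_0$ is a generic point of $\R^n$. The larger field is used only in the proofs of these two lemmas.

The first lemma rules out cusps. It uses Bishop's discs \cite{bi} in the manner of Tumanov \cite{tu}.

\begin{lem}\label{interior}
The cone $C_q(\Theta)$ has nonempty interior.
\end{lem}

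\begin{proof}
By (G2), the point $x_0$ is adherent to $\Theta\cap\{x=x_0\}$. Definable choice, (G1) and (G3) give a real analytic map $c(x,s)$ near $(x_0,0)$, with $c(x,0)=0$ and $x+ic(x,s)\in\Theta$ for $s>0$.

Let $T$ be the Hilbert transform on the unit circle, normalized by $Ty(1)=0$. Take nonzero smooth functions $\chi,\beta\ge0$ on the circle, with $\chi=0$ near $1$ and $\beta$ supported in $\{\chi>0\}$. For small $(a,\varepsilon,\lambda)\in\R\times\R\times\R^n$, consider the equation
\[
y=c(x_0-Ty,\ a\chi+\varepsilon)+\beta\lambda
\]
in the H\"older space $C^{1,1/2}$. As $\partial_xc(x_0,0)=0$, the implicit function theorem gives a unique small solution. It is smooth in the parameters, and $\partial_\lambda y=\beta\cdot\mathrm{Id}$ at the origin. The map $z=x_0-Ty+iy$ extends to a holomorphic disc.

For $\varepsilon=0$ the function $y$ vanishes near $1$, so that
\[
z(1-t)=x_0+it\,\nu(a,\lambda)+o(t),\qquad \nu(a,\lambda)\in\R^n.
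\]
By Hopf's lemma, $\partial_\lambda\nu(0,0)$ is a positive multiple of the identity. Fix a small $a>0$ for which $\partial_\lambda\nu(a,0)$ is invertible.

For $\lambda=0$ and $\varepsilon>0$, the discs with first parameter in $[0,a]$ have their boundaries in $\Theta$, and the first of them is constant. For the parameter $a$, the part of the boundary over the support of $\beta$ stays in a compact subset of $\Theta$ as $\varepsilon\to0$. Hence the whole boundary remains in $\Theta$ for $|\lambda|<\lambda_0$, with $\lambda_0$ independent of $\varepsilon>0$. By the continuity principle all these discs lie in $\Theta$. Those with $\varepsilon=0$ lie in $\overline\Theta$, so $C_q(\Theta)$ contains $i\nu$ for all $\nu$ in an open subset of $\R^n$.

Finally, apply (G2) to $\{(x,\delta,v):\delta>0,\ x+\delta v\in\Theta\}$. The identity $x_0+\delta v=(x_0-\delta u)+\delta(v+u)$ then shows that $C_q(\Theta)$ is invariant under translation by any $u\in\R^n$.
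\end{proof}

Let $\Sigma$ be the union of the strata of dimension $2n-1$ in a definable Nash stratification of $\partial\Theta$. A unit conormal $\nu$ to $\Sigma$ is \emph{outer} if the side of $\Sigma$ on which $\nu$ is negative lies in $\Theta$. Let $K_q$ be the set of limits of outer conormals at points tending to $q$. The next lemma plays the role of a local Bochner tube theorem.

\begin{lem}\label{cycle}
Every element of $K_q$ is nonpositive on $C_q(\Theta)$.
\end{lem}

\begin{proof}
Suppose not. By (G1), for $x\in\R^n$ near $x_0$ there are $\nu_0(x)\in K_x$ and $v(x)\in C_x(\Theta)$, Nash in $x$, with $\nu_0(v)>0$. For small $\delta>0$ choose definably a point $a(x,\delta)\in\Sigma$, an outer conormal $\nu(x,\delta)$ at this point, and a point $b(x,\delta)\in\Theta$, such that
\[
|a-x|<\delta^2,\qquad |\nu-\nu_0(x)|<\delta,\qquad b=x+\delta v(x)+o(\delta).
\]
By (G3) the maps $(a-x)/\delta^2$, $\nu$ and $(b-x)/\delta$ are analytic in $x$ and a root of $\delta$. Since $\nu$ annihilates $\partial_xa$, we have $\nu_0(x_0)=\xi_0\cdot dy$ for some $\xi_0\in\R^n$.

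For small $\delta$, the relation $z=a(\zeta,\delta)$ defines holomorphic coordinates $\zeta=z+O(\delta^2)$ on a fixed neighborhood of $x_0$. Write $\zeta-x_0=s+it$. The real plane $\{t=0\}$ lies in $\Sigma$, and $\nu(x_0,\delta)=\xi\cdot dt$, where $\xi\to\xi_0$ as $\delta\to0$. The function
\[
\psi=-\xi\cdot t+|t|^2-|s|^2
\]
is the real part of a holomorphic function.

By (G1) there is a ball $D'\subset\R^n$ about $x_0$ such that, for all small $\delta_1$, the Stein open set
\[
A=\Theta\cap\{x\in D',\ |y|<\delta_1\}
\]
is homeomorphic over $D'$ to $D'\times F$, where $F$ is its slice over $x_0$. Every component of $F$ is adherent to $q$, and the germ of $\Theta$ is connected. So $F$ is connected. Choose a smaller closed ball $D$ about $x_0$, of radius $r$, on which $\xi_0\cdot\im v>0$ and $\nu_0(i\xi_0)>0$. Then fix $\delta_1\ll r^2$, and finally $\delta\ll\delta_1$.

Near $\zeta=x_0$, write the side of $\Sigma$ determined by $\nu$ as $\{\varrho<0\}$, with $d\varrho=\xi\cdot dt$ at that point. Since $\varrho(s,0)=0$, the Levi form of $\varrho$ on a real vector $u\perp\xi$ is $\frac14\varrho_{tt}(u,u)$. It is nonnegative by pseudoconvexity. Hence, on $\{s=0,\ \varrho\le0\}$, we have $\xi\cdot t\le O(|t|^3)$, and so $\psi\ge|t|^2/2$ for small $t$. We can therefore choose $0<\eta'\ll\eta\ll\delta$ so that
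\[
\psi>\eta^2/4\quad\text{on}\quad\{|s|\le\eta',\ |t|=\eta,\ \varrho\le0\}.
\]

The open set $A'=A\cap\{\psi<\eta^2/4\}$ is Stein and Runge in $A$. The boundary in $A'$ of
\[
G=A'\cap\{|s|<\eta',\ |t|<\eta,\ \varrho<0\}
\]
lies in $\{|s|=\eta'\}$. Thus the map $s$ on $G$, extended by the base point outside $G$, is a continuous map
\[
\theta:A'\longrightarrow\{|s|\le\eta'\}/\{|s|=\eta'\}\simeq S^n.
\]

For $x\in D$, let $h_0(x)$ be the point $\zeta=x-i\varepsilon\xi_0$, with $\varepsilon>0$ very small, and let $h_1(x)=b(x,\delta)$. Both maps take values in $A'$. For $h_1$ this holds because $\psi(h_1(x))\le-\delta\,\xi_0\cdot\im v(x)+o(\delta)$. Since $F$ is connected, there is a homotopy $h:D\times[0,1]\to A\simeq D'\times F$ from $h_0$ to $h_1$ which is linear in the first factor. On $h(\partial D\times[0,1])$ we have $|s|\ge r/2$ and $|t|\le2\delta_1$, so $\psi<0$ there.

The restriction of $h$ to $\partial(D\times[0,1])$ is thus an $n$-cycle of $A'$ which bounds in $A$. It meets $G$ only in the disc $h_0(\{|x-x_0|<\eta'\})$, so $\theta$ has degree $\pm1$ on it. This contradicts Theorem \ref{runge}.
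\end{proof}

\begin{pro}\label{convex}
After shrinking $B$, the following holds for every $q\in\partial\Omega$ and every branch $\Theta$ at $q$. The cone $C_q(\Theta)$ is convex with nonempty interior, and for $v\in\inte C_q(\Theta)$,
\begin{equation}\label{cone}
x+tv'\in\Theta\quad\text{for all $x\in\overline\Theta$ near $q$, $v'$ near $v$ and small $t>0$.}
\end{equation}
In particular $\ms(\overline\Theta)_q=C_q^\vee(\Theta)$, and $\Theta$ has a single branch at each of its boundary points near $q$.
\end{pro}

\begin{proof}
Let $E$ be the set of points at which $B\setminus\Omega$ has local dimension at most $2n-2$. Suppose that $E$ is Zariski dense, and take a Zariski generic point of $E$ whose locus $N$ has maximal dimension. Any stratum adjacent to $N$ is also Zariski dense, so $B\setminus\Omega=N$ near this point. By (P1), $N$ is a complex hypersurface, contrary to (G4). We may therefore assume $E=\emptyset$. A set of codimension $2$ does not separate, so the boundary of each branch now has pure dimension $2n-1$.

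Condition (\ref{cone}) does not depend on the coordinates, and the points where the first assertion fails form a definable set. By (G4), it suffices to treat a Zariski generic $q$. The two lemmas show that the open convex cone
\[
P=\{v:\nu(v)<0\text{ for all }\nu\in K_q\}
\]
contains $\inte C_q(\Theta)\neq\emptyset$, and that $C_q(\Theta)\subset\overline P$.

Let $P'$ be an open convex cone with $\overline{P'}\setminus\{0\}\subset P$. In a small ball $O$ about $q$, all outer conormals are negative on $P'$. Let $x\in\Theta\cap O$, and suppose that $(x+P')\cap O$ meets $\partial\Theta$. Then it meets $\Sigma$. By general position there is a segment in $O$, starting in $\Theta$ and with direction in $P'$, which meets $\partial\Theta$, and does so only transversally at points of $\Sigma$. At the first such point an outer conormal is positive on its direction, which is impossible.

So $(x+P')\cap O\subset\Theta$ for $x\in\Theta\cap O$, and hence for $x\in\overline\Theta\cap O$. This gives $C_q(\Theta)=\overline P$ and (\ref{cone}). The equality $\ms(\overline\Theta)_q=C_q^\vee(\Theta)$ follows from Theorem \ref{micro}(1). Finally, (\ref{cone}) makes $\Theta$ the strict epigraph of a Lipschitz function near $q$.
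\end{proof}

\begin{lem}\label{levi}
Let $B$ be as in Proposition \ref{convex}. Let $q\in\partial\Omega$ be Zariski generic, with locus $N$, and let $\Theta$ be a branch at $q$. Suppose that $\xi$ is an interior point of $C_q^\vee(\Theta)$ in the conormal space of $N$. Then the Levi form of $N$ in the direction $\xi$ is semidefinite, and its kernel is that of the vector valued Levi form of $N$. If this kernel is zero, $q$ is a Siegel point.
\end{lem}

\begin{proof}
Choose coordinates $(z,w)$, $z=x+iy$, centered at $q$, in which $N=\{y=h(x,w)\}$ with $dh(0)=0$ and $h(0,w)=H(w,w)+O(|w|^3)$. Here $H$ is the Levi form. Since $N\subset\partial\Theta$, we have $C_q(\Theta)=\{y\in\overline V\}$ for an open convex cone $V$. By hypothesis $\overline V$ contains no line. Define $S$ by (\ref{S}).

By (\ref{cone}), a point near $0$ lies in $\Theta$ if $(y-h)/|y-h|$ lies in a given compact subset of $V$. Conversely, apply (G2) to the triples $(q',\delta,v)$ with $q'\in N$, $\delta>0$ and $q'+\delta v\in\Theta$, in definable coordinates. It shows that limit directions of secants from $N$ to $\Theta$ at $q$ lie in $C_q(\Theta)$. So the limit values at $0$ of $(y-h)/|y-h|$ on $\Theta$ lie in $\overline V$. As $t\,h(x/t,w/\sqrt t)\to H(w,w)$, condition (b) of Definition \ref{point} follows.

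For $v\in V$ and $0\le\tau\le1$, the discs $\zeta\mapsto(i\tau^2H(w,w)+iv,\ \zeta\tau w)$ have their boundaries in $S$. By the continuity principle they lie in $A_t\Theta$ for large $t$, so their centers lie in $\overline S$. Letting $v\to0$ gives $H(w,w)\in\overline V$. Hence $\eta\cdot H$ is semipositive for every $\eta$ interior to the dual cone of $V$, and its kernel $\{w:H(w,w)=0\}$ is independent of $\eta$. This proves the first assertion.

If the kernel is zero, $S$ is a Siegel domain. After a real linear change of $z$, each $y_j$ is interior to the dual cone of $V$. Then on $\Theta$, near $0$,
\[
y_j\ge c|y-h|+c|w|^2-C|x|^2,\qquad |y|^2\le2|y-h|^2+2|h|^2.
\]
Replacing $z_j$ by $z_j+i(C+1)\sum_l z_l^2$ gives (a). This change preserves (b), because its conjugate by $A_t$ tends to the identity.
\end{proof}

\section{Construction of an algebraic fibration}

We keep the assumptions on $\Omega\subset B$, with $n\ge1$.

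\begin{dfn}
The domain $\Omega$ is \textbf{swept} if there are a smooth projective family of connected curves $p:\overline Z\to T$ over a smooth variety, a dominant rational map $e:\overline Z\dashrightarrow B$ which is nonconstant on the general fibre, and a nonempty open set $O\subset T$ (in the classical topology) with the following property: for $s\in O$, the map $e$ sends all but finitely many points of $\overline Z_s$ into $\Omega$.
\end{dfn}

This property is unaffected by shrinking $B$. We always restrict $e$ to an affine open set on which it is regular. Then $e^{-1}(\Omega)$ is Stein, hence pseudoconvex in $\overline Z$.

\begin{pro}\label{dichotomy}
If $\Omega$ is not swept, it has a Siegel point.
\end{pro}

\begin{proof}
Shrink $B$ as in Proposition \ref{convex}, and assume that there is no Siegel point. If $\partial\Omega$ is not Zariski dense, then $\Omega$ contains a Zariski open set and is swept. So assume that $\partial\Omega$ is Zariski dense.

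\smallskip
\noindent\emph{Step 1: a foliation.}
Let $\Lambda\subset T^*B$ be the union of the sets $C_q^\vee(\Theta)\setminus\{0\}$, over all boundary points and branches. It is definable. Locally over $B$ it is a finite union of microsupports with the zero section removed, so it has pure dimension $2n$. Let $W$ be an irreducible component of the Zariski closure of $\Lambda$ which dominates $B$. Let $W^\circ$ be its smooth locus, minus the other components and the zero section.

Choose $\lambda_0=(q,\xi_0)\in\Lambda$, Zariski generic in $W$, whose locus $M$ has dimension $2n$. Let $\Theta_0$ be a branch at $q$ with $\xi_0\in C^\vee_q(\Theta_0)$, and let $N$ be the locus of $q$, of codimension $k$. By (G1), $M$ lies over $N$ and consists of covectors $\xi\in C_x^\vee(\Theta_0)$. These annihilate $TN$, since $N\subset\overline{\Theta_0}$. For dimension reasons $M$ is open in the conormal bundle of $N$. Lemma \ref{levi} and (G1) now show that, for $(x,\xi)\in M$ near $\lambda_0$, the Levi form in the direction $\xi$ is semidefinite, with a kernel $E_x\ne0$ of constant rank which is independent of $\xi$.

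The manifold $M$ is Lagrangian for $\re\omega$, and $TW=TM+iTM$ along $M$. Hence $(TW)^\perp=TM\cap iTM=\ker(\omega|_{TM})$. Thus $W^\circ$ is coisotropic, and $M$ is a union of plaques of its holomorphic characteristic foliation. If $\varrho_1,\dots,\varrho_k$ define $N$ and we write $\xi=\sum\tau_j\partial\varrho_j$ with $\tau$ real, then
\[
\omega|_M=\sum d\tau_j\wedge\partial\varrho_j+\sum\tau_j\,\bar\partial\partial\varrho_j .
\]
The kernel of this form projects isomorphically onto $E$ (compare \cite{we}). So $E$ is integrable, and each characteristic plaque in $M$ is a holomorphic covector field along a plaque of $E$.

Apply Theorem \ref{micro}(2) to the real and imaginary parts of local equations of $W^\circ$. For any branch $\Theta$, over a neighborhood of its base point, we obtain:
\begin{equation}\label{prop}
\ms(\overline\Theta)\cap W^\circ\ \text{is a union of characteristic leaves.}
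\end{equation}

\smallskip
\noindent\emph{Step 2: a family of curves.}
The plaques $L$ of $E$ are algebraic. Indeed, if a real polynomial $R(z,\bar z)$ vanishes on $L$, then $R(z,\bar z')$ vanishes on $L\times L$, so $R$ vanishes on the complex Zariski closure of $L$. Near $q$ this closure therefore lies in $N$. By semidefiniteness it is tangent to $E$, so it has the same dimension as $L$.

Cutting the plaques by level sets of regular functions defined over $\kk(i)$, we foliate $N$ near $q$ by pieces of irreducible algebraic curves. Let $s\in\R^d$ be definable Nash coordinates on $N$, with $q$ corresponding to $s_0$. By (G1), the curve through $s$ has constant degree for $s$ near $s_0$, and its Chow point is a Nash function of $s$. Complexify this function, normalize the resulting family and shrink its base. We get a smooth projective family of connected curves $p:\overline Z\to T$ and a rational map $e:\overline Z\dashrightarrow B$, defined over $\kk(i)$, with $s$ a local coordinate on $T$. The point $s_0$ is Zariski generic in $T$, so it survives the shrinking.

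Put $Z_0=p^{-1}(s_0)$ and, near this curve, $N'=p^{-1}(\R^d)$. Near some point $t_0\in Z_0$ above $q$, the map $e$ sends $N'$ submersively onto $N$. In particular $e$ is a holomorphic submersion at $t_0$.

The conormals of $N'$ are the covectors $-ia\cdot ds$ with $a\in\R^d$. Let $\mathcal A\subset\R^d$ be the $k$-dimensional space of those $a$ which come, at $t_0$, from conormals of $N$. Let $a_0$ correspond to $\xi_0$. For $\xi$ near $\xi_0$, the characteristic plaque through $(q,\xi)\in M$ gives a holomorphic field $\xi(t)$ of conormals to $N$, for $t\in Z_0$ near $t_0$. We have $e^*\xi(t)=-ia(t)\cdot ds$ with $a(t)$ both real and holomorphic, hence constant.

By linearity and analytic continuation, for every $a\in\mathcal A$ and every $t\in Z_0$ at which $e$ is a submersion, there is a unique covector $\xi_a(t)$ at $e(t)$ with
\[
e^*\xi_a(t)=-ia\cdot ds .
\]
Analytic continuation in $(a,t)\in(\mathcal A\otimes\C)\times Z_0$ also shows that the curve $\xi_a$ lies in $W$, and is characteristic wherever it lies in $W^\circ$. Let $Z_0^\circ$ be the cofinite subset of $Z_0$ where $e$ is a submersion and $\xi_{a_0}(t)\in W^\circ$.

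\smallskip
\noindent\emph{Step 3: transport of the cone.}
For $t\in Z_0^\circ$ and a branch $\Theta$ at $e(t)$, put
\[
K(t,\Theta)=\{a\in\mathcal A:\ \xi_a(t)\in C^\vee_{e(t)}(\Theta)\}.
\]
The closed convex cone $K_0=K(t_0,\Theta_0)$ has interior in $\mathcal A$ and contains no line. Call $(t,\Theta)$ \emph{good} if $K(t,\Theta)=K_0$.

Let $\Theta$ be a branch at $e(t_1)$, and $\Delta\subset Z_0^\circ$ a small disc about $t_1$. Suppose that $(t,\Theta)$ is good for some $t\in\Delta$, and let $t'\in\Delta$. For $a$ outside a proper algebraic subset of $\mathcal A$, the points $\xi_a(t)$ and $\xi_a(t')$ are joined by a path in $\xi_a(\Delta)\cap W^\circ$. By (\ref{prop}), both or neither belong to $\ms(\overline\Theta)$. So $e(t')\in\partial\Theta$, and the closed convex cone $K(t',\Theta)$ agrees with $K_0$ off a nowhere dense set. Hence $(t',\Theta)$ is good. Since there are finitely many branches at each point, the set of $t$ carrying a good branch is open and closed. It is therefore all of $Z_0^\circ$.

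Set $V_0=\{v\in\R^d: a\cdot v>0\text{ for all }a\in K_0\setminus\{0\}\}$ and $\Omega'=e^{-1}(\Omega)$.

\smallskip
\noindent\textbf{Claim.} Let $t_1\in Z_0^\circ$ and $v\in V_0$. Then $\Omega'$ contains all points near $t_1$ which lie over $s+i\delta v'$, where $s\in\R^d$ is near $s_0$, $v'$ is near $v$, and $\delta>0$ is small.

\smallskip
Take a good pair $(t_1,\Theta)$, a disc $\Delta$ as above, and coordinates $(s,t)$ on $\overline Z$. The definable set of points of $N'$ not mapped into $\overline\Theta$ misses $\Delta$. By (G2), so does its closure. Consequently, for $t\in\Delta$, the cone $C^\vee_{e(t)}(\Theta)$ annihilates $de(T_tN')$. Its pullback is thus given by a closed convex cone $K_t\subset\R^d$, which contains $K_0$ and contains no line. Off a proper real analytic subset of $Z_0^\circ$, the map $e|_{N'}$ has rank $2n-k$, as it does near $t_0$. There the annihilator of $de(T_tN')$ is $\{\xi_a(t):a\in\mathcal A\}$, and $K_t=K_0$. Define $V_t$ from $K_t$ as $V_0$ was defined from $K_0$. Then $\emptyset\ne V_t\subset V_0$, with equality for almost every $t$.

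Consider the pseudoconvex open set
\[
\mathcal V=\bigcup_{\varepsilon>0}\ \inte\bigcap_{\substack{s\in\R^d,\ |s-s_0|<\varepsilon\\ 0<\delta<\varepsilon}}\{(t,\sigma)\in\Delta\times\C^d:\ (s+\delta\sigma,t)\in\Omega'\}.
\]
By (\ref{cone}), $\mathcal V_t\supset\R^d+iV_t$ for all $t\in\Delta$. Suppose that $\sigma\in\mathcal V_{t_1}$ is the center of a ball of radius $r$ contained in $\R^d+iV_0$. The function $-\log\operatorname{dist}(\sigma,\partial\mathcal V_t)$ is subharmonic near $t_1$ by (P2), and is at most $-\log r$ almost everywhere. It is therefore at most $-\log r$ at $t_1$, so the ball lies in $\mathcal V_{t_1}$. As $V_{t_1}\neq\emptyset$ and $V_0$ is connected, $\mathcal V_{t_1}\supset\R^d+iV_0$. This proves the claim.

\smallskip
\noindent\emph{Step 4: the omitted sets are finite.}
Fix a closed rational box $Q\subset V_0$ with nonempty interior. Let $\Phi\subset N'$ be the set of limits of points of $\overline Z\setminus\Omega'$ lying over $s+i\delta v$, with $s$ real, $v\in Q$ and $\delta\to0^+$. It is definable, and its fibre over $s_0$ is finite by the claim. Near $s_0$ it is therefore a union of disjoint Nash sections $t_j(s)$, which extend holomorphically.

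Let $b$ range over a small wedge $\{s+i\delta v: v\in\inte Q\}$ at $s_0$. Then $\overline Z_b\setminus\Omega'$ lies well inside disjoint coordinate discs about the points $t_j(s_0)$. Let $R_j(b)$ be the maximum of $|t-t_j(b)|$ on its part in the $j$-th disc, or $0$ if that part is empty. By (P2), $\log R_j$ is psh. It tends to $-\infty$ on the real edge of the wedge. Restricting to the half discs $\zeta\mapsto s+\zeta v$, $\im\zeta>0$, we find $R_j\equiv0$. So $\overline Z_b\setminus\Omega'$ is finite for all $b$ in an open set, and $\Omega$ is swept.
\end{proof}

We now divide out the sweeping curves.

\begin{dfn}
Let $U$ be a pseudoconvex semialgebraic domain in a smooth variety $Y$. A \textbf{presentation} of $U$ consists of a finite \'etale map $e:Z\to Y^\circ$ onto a Zariski open subset of $Y$, a smooth surjective morphism $p:Z\to B$ with connected fibres, and a semialgebraic domain $\Omega\subset B$, such that $p^{-1}(\Omega)$ is a connected component of $e^{-1}(U)$.
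\end{dfn}

Local sections of $p$ show that $\Omega$ is then pseudoconvex. We may always shrink $Y^\circ$, replacing $Z$ by the preimage and $B$ by $p(Z)$. The next lemma is of Oka--Nishino type; compare the propagation of holes in \cite{o2}.

\begin{lem}\label{holes}
A swept domain $\Omega\subset B$ has a presentation whose base has dimension $\dim B-1$.
\end{lem}

\begin{proof}
Let $p:\overline Z\to T$, $e$ and $O$ be sweeping data. Replacing $T$ by a general subvariety through a general point of $O$, we may assume that $e$ is generically finite and that $O$ is connected. Let $\Omega'$ be the component of $e^{-1}(\Omega)$ which meets the fibres over $O$. Put $K=\overline Z\setminus\Omega'$, and let $O'\supset O$ be the interior of $\{s:K_s\text{ is finite}\}$.

Over a dense open semialgebraic set $O''\subset O'$, the set $K$ is a union of disjoint Nash sections. They are holomorphic by (P1), so by (G4) they lie in an algebraic hypersurface $H\subset\overline Z$. Shrink $T$ so that $H$ is finite over $T$.

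Let $s_1\in p(\Omega')\cap\overline{O'}$. Over a small ball $T_1$ about $s_1$, take a holomorphic section $\sigma$ of $p$ with values in $\Omega'\setminus H$. For large $m$ the bundle $\mathcal O(m\sigma-H)$ is generated by its sections over $T_1$. After reducing $T_1$, this gives finitely many meromorphic functions $\varphi$ on $p^{-1}(T_1)$, each with polar divisor $m\sigma$ and no point of indeterminacy, whose common zero set is $H$.

Each map $(p,\varphi):p^{-1}(T_1)\to T_1\times\Pp^1$ is finite, and the image of $K$ misses $T_1\times\{\infty\}$. The complement of this image is pseudoconvex. Indeed, over a small Stein open set, take a psh exhaustion of the part of $\Omega'$ above it, and then take its maximum on the fibres of $(p,\varphi)$. By (P2), $\log\max_{K_s}|\varphi|$ is psh on $T_1$. It equals $-\infty$ on the nonempty open set $O''\cap T_1$, hence everywhere. So $K\subset H$ over $T_1$, and $s_1\in O'$.

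By connectedness $O'=p(\Omega')$, and $\Omega'\setminus H=p^{-1}(O')\setminus H$. Removing $H$ and shrinking gives the presentation.
\end{proof}

\begin{thm}\label{structure}
Every pseudoconvex semialgebraic domain $U\subset Y$ has a presentation such that:
\begin{enumerate}
\item $e$ maps $p^{-1}(\Omega)$ biholomorphically onto $U^\circ=U\cap Y^\circ$;
\item either $B$ is a point, or $\Omega$ has a Siegel point in every nonempty Zariski open subset of $B$.
\end{enumerate}
\end{thm}

\begin{proof}
The identity of $Y$ gives a presentation. Take one with $\dim B$ minimal. If $\Omega$ were swept, Lemma \ref{holes} would give a presentation $Z_1\to B_1$ of $\Omega$. After shrinking, $Z\times_BZ_1\to B_1$ would be a presentation of $U$ with a smaller base. So $\Omega$ is not swept, and Proposition \ref{dichotomy} gives (2) for every presentation with this value of $\dim B$.

The set $U'=p^{-1}(\Omega)$ is a finite covering of $U^\circ$. Let $R$ be a component of $U'\times_{U^\circ}U'$, let $\widehat R$ be the component of $Z\times_{Y^\circ}Z$ containing it, and let $p_1,p_2:\widehat R\to B$ be the two maps. A connected subset of a fibre of $p_1$ which meets $R$ lies in $R$, so $p_2$ maps it into $\Omega$. Suppose that some tangent vector to $R$ is killed by $dp_1$ but not by $dp_2$. Complete $p_1$ by regular functions to a map which is a submersion at that point, with kernel spanned by this vector. The components of its general fibres, once compactified, sweep $\Omega$. This is impossible, so $\ker dp_1=\ker dp_2$ on $R$.

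It follows that the closed irreducible subvariety $e(Z_{p(z)})$ of $Y^\circ$, for $z\in U'$, depends only on $e(z)$. Let $c(b)$ be the Chow point of the projective closure of $e(Z_b)$. The map $c$ has finite fibres. After shrinking, it is an \'etale morphism onto a smooth variety $B_2$, and $Z_2=(e,c\circ p)(Z)$ is finite \'etale over $Y^\circ$. The projection $Z_2\to B_2$ is smooth, with fibre $e(Z_b)$ over $c(b)$. The preimage of $c(\Omega)$ is the image of $U'$, and it maps bijectively onto $U^\circ$. This presentation satisfies (1), and $\dim B_2=\dim B$.
\end{proof}

\section{Cocompactness and symmetric domains}

Let $U$ be a pseudoconvex semialgebraic domain in a projective manifold $Y$. Take a presentation as in Theorem \ref{structure}, with $Y^\circ$ affine. It gives a holomorphic submersion $f:U^\circ\to\Omega$ whose fibres are the smooth varieties $e(Z_b)$.

For $b\in\Omega$, let $F_b$ be the intersection of $U$ with the Zariski closure of $e(Z_b)$. Applying (P1) on a resolution of this closure, we see that $F_b$ is a variety. It is closed in $U$, and $f^{-1}(b)$ is dense in it.

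Extend $e$ and $p$ to morphisms $\bar e:\overline Z\to Y$ and $\bar p:\overline Z\to\overline B$ of projective manifolds. Let $B'\subset B$ be a nonempty Zariski open set over which $\bar p$ is smooth with connected fibres. We shall use the following observation.

\begin{enumerate}
\item[$(*)$] If $f$ extends holomorphically to $x\in U$ with $f(x)\in\Omega\cap B'$, then the extension is a submersion at $x$, and $x\in F_{f(x)}$.
\end{enumerate}

Indeed, lift a sequence in $U^\circ$ tending to $x$ to $p^{-1}(\Omega)$, and let $z\in\overline Z$ be a limit point. Then $\bar e(z)=x$ and $\bar p=f\circ\bar e$ near $z$. Moreover, $z$ lies in the closure of $Z_{f(x)}$.

The next proof uses the scaling method (see \cite{fr}), with localization by peak and antipeak functions as in \cite{be}.

\begin{thm}\label{siegel}
Suppose that the translates of some compact set under $\Aut(U)$ cover $U$. Then there are a Siegel domain $S$, a homomorphism $\rho:\Aut(U)\to\Aut(S)$ and an equivariant surjective holomorphic submersion $g:U\to S$. Each $F_b$ is a fibre of $g$, and every fibre of $g$ is carried onto some $F_b$ by an automorphism of $U$.
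\end{thm}

\begin{proof}
If $B$ is a point, take for $S$ a point. Otherwise choose a Siegel point in $B'$, with branch $\Theta$, coordinates $b=(z,w)$ and model $S$.

\smallskip
\noindent\emph{Step 1: localization.}
For small $\varepsilon>0$, define $\phi=\max(-\im z_1+\frac c2|b|^2,-\varepsilon)$ on $\Theta$ in the coordinate ball, and $\phi=-\varepsilon$ on the rest of $\Omega$. By (a), $\phi$ is negative, continuous and psh. It is close to $0$ exactly at the points of $\Theta$ close to $0$. It is uniformly strictly psh on $\Theta\cap\{|b|<3r\}$ for some small $r$.

Let $\chi$ be a cutoff function equal to $1$ on $\{|b|\le 2r\}$ and supported in $\{|b|<3r\}$. For $|\beta|<r$ and a large constant $M$, the function
\[
\phi_\beta=\chi\log|b-\beta|+M\phi
\]
is negative and psh on $\Omega$, the first term being taken as zero off $\Theta$. Let $u$ and $u_\beta$ be the psh extensions to $U$ of $\phi\circ f$ and $\phi_\beta\circ f$.

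Fix $\zeta_0\in S$ and choose $x_j\in f^{-1}(A_j^{-1}\zeta_0)$. Along a subsequence there are $\gamma_j\in\Aut(U)$ with $\gamma_j^{-1}x_j\to x_\infty\in U$. The functions $u\circ\gamma_j$ are nonpositive, and their values at $\gamma_j^{-1}x_j$ tend to $0$. By Hartogs' lemma and the maximum principle, they tend to $0$ in $L^1_{\rm loc}$. Hence $u_0\circ\gamma_j\to-\infty$ locally in measure, and so locally uniformly by the submean inequality.

Thus, on any relatively compact open subset of $U$ and for large $j$, the map $f\circ\gamma_j$ takes its values in $\Theta$, arbitrarily near $0$, wherever it is defined. By Riemann's extension theorem
\[
g_j=A_j\circ f\circ\gamma_j
\]
is holomorphic on that subset. By (a), its $z$-components have nonnegative imaginary parts, which bound $c|w|^2$. Since $g_j(\gamma_j^{-1}x_j)=\zeta_0$, a subsequence converges to a holomorphic map $g:U\to\overline S$. As $S$ is convex and $g(x_\infty)=\zeta_0$, we have $g(U)\subset S$.

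\smallskip
\noindent\emph{Step 2: the rank of $g$.}
Choose $o\in U^\circ$ with $\beta=f(o)\in\Theta$, $|\beta|<r$, and $\gamma_jo\in U^\circ$ for all $j$. The function $u_\beta\circ\gamma_j^{-1}$ is constant on the fibres of $f$, which are varieties. So it descends to a nonpositive psh function $v_j$ on $\Omega$. A local section of $f$ through $\gamma_jo$ shows that $v_j(b)\le\log|b-f(\gamma_jo)|+O(1)$.

For large $j$, the function $v_j\circ A_j^{-1}$ is defined on a ball of fixed radius $r_0$ about $g_j(o)$. By the Schwarz lemma for psh functions, it is at most $\log(|\zeta-g_j(o)|/r_0)$ there. Evaluating at $g_j(x)$ and passing to the limit, we get
\[
|f(x)-f(o)|\le r_0^{-1}\exp(M\varepsilon)\,|g(x)-g(o)|
\]
for $x$ near $o$. Therefore $g$ is a submersion at $o$.

\smallskip
\noindent\emph{Step 3: factorization.}
Let $h:U\to S$ be holomorphic. Since $S$ has a bounded realization, $h\circ\gamma_j^{-1}=h_j\circ f$ for some holomorphic $h_j:\Omega\to S$. Put $H_j=h_j\circ A_j^{-1}$. On any compact subset of $U$ we have $h=H_j\circ g_j$ for large $j$. By tautness a subsequence of $H_j$ converges to a map $h^\flat:S\to S$ with $h=h^\flat\circ g$. By Step 2 this equation determines $h^\flat$. Hence $\rho(\gamma)=(g\circ\gamma)^\flat$ is a homomorphism to $\Aut(S)$, and $g$ is equivariant.

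Now take $h=g$. Then $H_j$ tends to the identity of $S$. Since $H_j$ takes values in $g(U)$, the map $g$ is onto. Moreover, $H_j$ is biholomorphic near any given compact subset of $S$ for large $j$. So on a given compact subset of $U$, the maps $g$ and $g_j$ eventually have the same critical points and identify the same pairs of points. On that subset $A_j^{-1}\circ g_j$ takes values in $\Theta\cap B'$, by (b).

By $(*)$, $g$ is therefore a submersion, and any two points of one fibre of $g$ lie in a common set $\gamma_j^{-1}F_b$. The map $g$ is constant on each $F_b$ and on its translates. So the fibres of $g$ are connected. Since $F_b$ is a closed analytic set of their dimension, it is one of them, and the last assertion follows.
\end{proof}

\begin{thm}\label{galois}
Let $X$ be a compact K\"ahler manifold and $\pi:U\to X$ a semialgebraic Galois covering with group $\Gamma$. Then there are a bounded symmetric domain $D$ (possibly a point), a homomorphism $\rho:\Gamma\to\Aut(D)$ and an equivariant surjective holomorphic submersion $g:U\to D$ such that:
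\begin{enumerate}
\item the fibres of $g$ are biholomorphic to smooth quasi-projective varieties;
\item $\rho(\Gamma)$ is a cocompact lattice;
\item $\ker\rho$ is finitely generated and virtually abelian.
\end{enumerate}
In particular, $g$ induces a submersion with connected fibres from a finite \'etale covering of $X$ onto a compact manifold covered by $D$.
\end{thm}

\begin{proof}
After resolving the singularities of the ambient variety, $U$ is a semialgebraic domain in a projective manifold $Y$. We first check that it is pseudoconvex. Let $\Delta^n\subset Y$ be an embedded polydisc whose Hartogs figure lies in $U$. By Theorem \ref{iva}, the restriction of $\pi$ to the figure extends to a holomorphic map on a smooth proper modification $\mu:\widehat\Delta\to\Delta^n$. Since $\widehat\Delta$ is simply connected, this map has a lift to $U$ which agrees with $\mu$ over the figure, and hence everywhere. So $\Delta^n\subset U$.

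Theorem \ref{siegel} now gives $g:U\to S$ and $\rho$, and (1) holds.

Let $\kappa:X^\circ\to\mathcal C^\circ$ be as in Theorem \ref{core}. Call \emph{sheets} the connected components of the preimages in $U$ of its fibres. The fundamental group of a fibre has normal image in $\pi_1(X^\circ)$, which maps onto $\Gamma$. So all sheets have the same stabilizer $\Gamma_0$, which is finitely generated and virtually abelian. Bounded harmonic functions on an abelian covering of a compact manifold are constant \cite{ls}. Hence $g$ is constant on each sheet, and $\Gamma_0\subset\ker\rho$.

By Theorem \ref{core}(3), the map $\kappa\circ\pi\circ e$ extends meromorphically from $p^{-1}(\Omega\cap B')$ to $\bar p^{-1}(\Omega\cap B')$. Choose $b\in\Omega\cap B'$ such that $f^{-1}(b)$ meets $\pi^{-1}(X^\circ)$. Since $\bar p^{-1}(b)$ is projective, $\kappa\circ\pi$ restricts to a rational map $F_b\dashrightarrow\mathcal C$.

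The fibres of this map on $F_b\cap\pi^{-1}(X^\circ)$ are disjoint unions of sheets. Each such fibre is an algebraic set minus an analytic subset, so it has finitely many components. The stabilizer $\Gamma_b$ of $F_b$ permutes these components. Therefore $\Gamma_0$ has finite index in $\Gamma_b$. As $\Gamma_0\subset\ker\rho\subset\Gamma_b$, this proves (3), and shows that $\rho(\Gamma_b)$ is finite.

Let $\mathcal C_b$ be the Zariski closure of the image of $F_b$, and let $X_b$ be the closure in $X$ of $\kappa^{-1}(\mathcal C_b\cap\mathcal C^\circ)$. It is an irreducible analytic set. By the description of the fibres just given, $\dim X_b=\dim F_b$. So the translates $\gamma F_b$ are irreducible components of $\pi^{-1}(X_b)$, and they form a locally finite family. Thus the point $g(F_b)$ has a discrete orbit and a finite stabilizer in $\rho(\Gamma)$. Consequently $\rho(\Gamma)$ is discrete. It is cocompact because $g$ is onto, and $S$ is symmetric by Theorem \ref{vey}.

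For the last assertion, take the preimage in $\Gamma$ of a torsion free subgroup of finite index in $\rho(\Gamma)$. Such a subgroup exists by Selberg's lemma.
\end{proof}

\begin{thm}\label{universal}
Let $U$ be the universal covering of a compact K\"ahler manifold $X$. Then $U$ is semialgebraic if and only if it is biholomorphic to $D\times\C^m\times F$, where $D$ is a bounded symmetric domain, $m\ge0$, and $F$ is a simply connected projective manifold.
\end{thm}

\begin{proof}
Such a product is semialgebraic, by the embedding of $D$ in its compact dual. Conversely, apply Theorem \ref{galois}. After a finite \'etale covering, $Q=D/\rho(\Gamma)$ is a closed aspherical manifold and $X\to Q$ is a submersion. Then $g$ is a differentiable bundle over the contractible space $D$, so its fibres $U_\zeta$ are simply connected.

Let $K\subset\ker\rho$ be free abelian of finite index. The map $U/K\to D$ is a proper submersion. Its fibres are compact K\"ahler manifolds with fundamental group $K$ and quasi-projective universal covering. The duals of their spaces of holomorphic $1$-forms make up a holomorphic vector bundle $\mathcal E$ on $D$. Integrating along paths in $U_\zeta$, starting from a local section of $g$, gives holomorphic maps to $\mathcal E$, defined locally over $D$. Two such maps differ by a section of $\mathcal E$. Since $D$ is Stein and contractible, $H^1(D,\mathcal E)=0$ and $\mathcal E$ is trivial \cite{gr}. We obtain a holomorphic map over $D$,
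\[
\alpha:U\to D\times\C^m .
\]
On $U_\zeta$ it lifts the Albanese map of $U_\zeta/K$, and also that of any finite \'etale covering of $U_\zeta/K$. By Theorem \ref{alb}, $U_\zeta\to\C^m$ is a holomorphic fibre bundle with compact simply connected fibre. Hence $\alpha$ is a submersion with compact connected fibres, and so it is proper.

The fibres of $\alpha$ are the maximal connected compact analytic subsets of $U$, so $\Gamma$ permutes them. They are projective, being submanifolds of $Y$. We show that they are all isomorphic. This is clear if their dimension $l$ is $0$ or $1$, so assume $l\ge2$.

For each fibre $F$ we have $H^2(U,\Z)=H^2(F,\Z)$. The classes which are of type $(1,1)$ on every fibre form a $\Gamma$-invariant lattice. Let $\eta$ be the pullback of a K\"ahler class of $X$. By the Hodge index theorem, the $\Gamma$-invariant quadratic form
\[
a\longmapsto 2\Bigl(\int_Fa\,\eta^{l-1}\Bigr)^2-\Bigl(\int_F\eta^l\Bigr)\int_Fa^2\eta^{l-2}
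\]
is positive definite on this lattice. So $\Gamma$ acts on the lattice through a finite group. After a further finite covering, $\Gamma$ fixes the class of a very ample bundle $L$ of $Y$. Line bundles on the simply connected manifold $F$ are determined by their Chern classes. It follows that the isomorphism class of $(F,L|_F)$ is invariant under $\Gamma$, and is constant over each $\{\zeta\}\times\C^m$. Each class thus occurs over a set $I\times\C^m$, where $I\subset D$ is $\rho(\Gamma)$-invariant.

In the Hilbert scheme of $Y$, let $\mathcal H$ be the set of connected submanifolds which lie in $U$ and have the Hilbert polynomial of $F$. These are exactly the fibres of $\alpha$. So $\mathcal H$ is a semialgebraic set homeomorphic to $D\times\C^m$. A polarized isomorphism class is constructible in the Hilbert scheme. Hence $I\times\C^m$ and its closure correspond to semialgebraic subsets of $\mathcal H$, and $\overline I$ has the homotopy type of a finite complex. Theorem \ref{onto}, applied to the inclusion $\overline I/\rho(\Gamma)\to Q$, gives $\overline I=D$.

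Two dense semialgebraic subsets of $\mathcal H$ must meet, so there is only one class. A proper submersion with isomorphic fibres is a holomorphic fibre bundle \cite{fig}, and here the structure group is the complex Lie group $\Aut(F)$. Over the contractible Stein manifold $D\times\C^m$ such a bundle is trivial \cite{gr}. Therefore $U\simeq D\times\C^m\times F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{an} A. Andreotti, R. Narasimhan, \emph{A topological property of Runge pairs}, Ann. of Math. 76 (1962), 499--509.

\bibitem{be} F. Berteloot, \emph{Characterization of models in $\C^2$ by their automorphism groups}, Internat. J. Math. 5 (1994), 619--634.

\bibitem{bi} E. Bishop, \emph{Differentiable manifolds in complex Euclidean space}, Duke Math. J. 32 (1965), 1--21.

\bibitem{bcr} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{ca} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004), 499--630.

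\bibitem{ch} B. Claudon, A. H\"oring, \emph{Compact K\"ahler manifolds with compactifiable universal cover}, with an appendix by F. Campana, Bull. Soc. Math. France 141 (2013); arXiv:1205.1415.

\bibitem{chk} B. Claudon, A. H\"oring, J. Koll\'ar, \emph{Algebraic varieties with quasi-projective universal cover}, J. Reine Angew. Math. 679 (2013); arXiv:1102.2762.

\bibitem{co} M. Coste, \emph{An introduction to o-minimal geometry}, Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

\bibitem{fig} W. Fischer, H. Grauert, \emph{Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen (1965), 89--94.

\bibitem{fr} S. Frankel, \emph{Complex geometry of convex domains that cover varieties}, Acta Math. 163 (1989), 109--149.

\bibitem{fg} K. Fritzsche, H. Grauert, \emph{From holomorphic functions to complex manifolds}, Springer, 2002.

\bibitem{gr} H. Grauert, \emph{Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen}, Math. Ann. 135 (1958), 263--273.

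\bibitem{iv} S. Ivashkovich, \emph{The Hartogs-type extension theorem for meromorphic maps into compact K\"ahler manifolds}, Invent. Math. 109 (1992), 47--54.

\bibitem{ks} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{kp} J. Koll\'ar, J. Pardon, \emph{Algebraic varieties with semialgebraic universal cover}, J. Topol. 5 (2012); numbering as in arXiv:1104.2309.

\bibitem{ls} T. Lyons, D. Sullivan, \emph{Function theory, random paths and covering spaces}, J. Differential Geom. 19 (1984), 299--323.

\bibitem{o1} OpenAI, \emph{The abelianity conjecture for special compact K\"ahler manifolds}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{o2} OpenAI, \emph{Semialgebraic universal covers of normal projective varieties}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{o3} OpenAI, \emph{Symmetry of semialgebraic bounded domains with compact quotient}, preprint, September 2026, \url{github.com/openai/math}.

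\bibitem{ro} V. Rogov, \emph{On the metric Koll\'ar--Pardon problem}, arXiv:2401.07983.

\bibitem{tu} A. Tumanov, \emph{Extending CR functions from manifolds with boundaries}, Math. Res. Lett. 2 (1995), 629--642.

\bibitem{ve} J. Vey, \emph{Sur la division des domaines de Siegel}, Ann. Sci. \'Ecole Norm. Sup. 3 (1970), 479--506.

\bibitem{we} S. Webster, \emph{On the reflection principle in several complex variables}, Proc. Amer. Math. Soc. 71 (1978), 26--28.

\end{thebibliography}

\end{document}
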